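\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cat}{\mathbf}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\inr}{\mathrm{inr}}
\newcommand{\inprod}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Independent axioms for Hilbert spaces and linear contractions]{Independent axioms for the category of\\ Hilbert spaces and linear contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
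The dagger categories of real, complex, and quaternionic Hilbert spaces and linear contractions are characterised without a tensor product, and without any axiom about kernels or positive maps. It follows that three of the axioms of Heunen, Kornell, and van der Schaaf can be deleted simultaneously, contrary to their conjecture. None of their other conditions on a semicartesian dagger rig category can be deleted.
\end{abstract}

\maketitle

\section{Introduction}

The pure processes of quantum theory, from unitary evolution to the effect of a measurement outcome, are linear contractions between Hilbert spaces. Their definition presupposes a number system, a linear structure, and a complete norm. One way to account for these ingredients is to derive them from the way in which processes compose. Such an account explains more when it assumes less, so it matters which assumptions really do the work.

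Heunen and Kornell~\cite{HK} characterised the category of Hilbert spaces and bounded linear maps in this spirit. Heunen, Kornell, and van der Schaaf~\cite{HKS} then characterised the category $\cat{Con}$ of Hilbert spaces and linear contractions. They start from a dagger and two symmetric monoidal structures $\otimes$ and $\oplus$, impose eleven axioms, and conjecture that these are all necessary and independent. Di Meglio and Heunen~\cite{DHfin} treated finite-dimensional spaces and showed how to avoid Sol\`er's theorem, but they keep both monoidal structures and all of the finitary axioms of~\cite{HKS}. For bounded linear maps, Lack and Tobin~\cite{LT} removed the tensor product, and Paseka and Vetterlein~\cite{PV} gave different axioms in the complex case. Di Meglio and Heunen~\cite{DiM,DHhilb} have also developed a general theory of Hilbert $*$-categories. These approaches without a tensor product all begin with biproducts, which $\cat{Con}$ does not have.

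This article shows that $\cat{Con}$ is determined by much less than was assumed in~\cite{HKS}. We keep dagger equalisers, directed colimits, and a dagger simple separator $I$. Of the two monoidal structures we keep only a functor $\oplus$ with unit $0$, and we ask for a morphism $I \to I \oplus I$ with equal nonzero components. Up to equivalence, exactly three dagger categories meet these conditions: those of real, complex, and quaternionic Hilbert spaces and linear contractions (Theorem~\ref{thm:main}).

This settles the question of independence. The first three axioms of~\cite{HKS} fix the setting of a semicartesian dagger rig category. Of the other eight, the three about jointly epic injections, kernels, and positive maps can all be deleted, with no loss in the conclusion (Theorem~\ref{thm:rig}). Each of the remaining five is independent of all ten other axioms (Theorem~\ref{thm:independent}). The kernel axiom turns out to be redundant in~\cite{HK} and~\cite{LT} too (Proposition~\ref{prop:negatives}). Moreover, most of the proof needs no simple object, and it characterises the categories of contractions of all Hilbert $*$-categories (Corollary~\ref{cor:general}).

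The proof goes as follows. In~\cite{HKS}, bounded maps are recovered from contractions by inverting the nonzero scalars, which act through the tensor product. Here the equaliser of the two projections $H \oplus H \to H$ supplies one natural endomorphism, and we invert only that. The resulting category is additive, and the endomorphism becomes multiplication by $\frac12$. We then \emph{define} a norm by taking the original category as its unit ball. Directed colimits show that this ball is closed, that there are no infinitesimal morphisms, and that the norm is complete. Neither Sol\`er's theorem nor any earlier characterisation is used.

Section~\ref{sec:axioms} lists the axioms, and Section~\ref{sec:category} verifies them for Hilbert spaces. Section~\ref{sec:basics} collects consequences of dagger equalisers. The additive category is built in Section~\ref{sec:completion}, and its norm in Section~\ref{sec:norm}. Section~\ref{sec:theorem} proves the main theorem, and Section~\ref{sec:tensor} brings back the tensor product. Section~\ref{sec:counter} gives the examples that establish independence.

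\section{The axioms}\label{sec:axioms}

Categories are locally small, and composition is written as juxtaposition. The axioms concern a category $\cat{D}$ with a contravariant endofunctor $\dag$, a functor $\oplus \colon \cat{D} \times \cat{D} \to \cat{D}$, and an object $I$.

\begin{enumerate}[label=(\arabic*),ref=\arabic*]
\item\label{ax:dagger} The functor $\dag$ is a \emph{dagger}: it fixes objects, and $t^{\dag\dag}=t$. A morphism with $t^\dag t=\id$ is a \emph{dagger monomorphism}, and an invertible one is a \emph{dagger isomorphism}.
\item\label{ax:sums} The functor $\oplus$ satisfies $(s \oplus t)^\dag = s^\dag \oplus t^\dag$, there is a zero object $0$, and there are natural dagger isomorphisms $H \oplus 0 \simeq H \simeq 0 \oplus H$. Composing these with $\id \oplus 0$ and $0 \oplus \id$ defines $\inl \colon H \to H \oplus K$ and $\inr \colon K \to H \oplus K$.
\item\label{ax:equalisers} Every parallel pair has a \emph{dagger equaliser}: an equaliser that is dagger monic.
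\item\label{ax:colimits} Every directed diagram has a colimit.
\item\label{ax:simple} The object $I$ is \emph{dagger simple}: it is nonzero, and every nonzero dagger monomorphism into it is invertible.
\item\label{ax:separator} The object $I$ is a \emph{separator}: for each $H$, the morphisms $I \to H$ are jointly epic.
\item\label{ax:mixture} There is an \emph{even mixture}: a morphism $s \colon I \to I \oplus I$ with $\inl^\dag s = \inr^\dag s \neq 0$.
\end{enumerate}
\setcounter{equation}{7}

No associativity, symmetry, or coherence is required of $\oplus$. Functoriality and naturality alone give
\begin{equation}\label{eq:injections}
  \inl^\dag \inl = \id, \qquad \inr^\dag \inl = 0, \qquad \inl\,\inl^\dag = \id \oplus 0, \qquad (s \oplus t)\,\inl = \inl\, s,
\end{equation}
and likewise for $\inr$. The second equation holds because $\inr^\dag\inl$ factors through $0 \oplus 0 \simeq 0$.

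The structure $\oplus$ can also be traded for a universal property. Call two morphisms $s,t$ with a common codomain \emph{orthogonal} if $s^\dag t=0$. The following condition, a relative of the codilators of~\cite{DiM}, implies~\eqref{ax:sums} by Lemma~\ref{lem:orthogonalsums} below.
\begin{itemize}
\item[($2'$)] There is a zero object, and all objects $H,K$ admit orthogonal dagger monomorphisms $\inl \colon H \to H \oplus K$ and $\inr \colon K \to H \oplus K$ such that every orthogonal pair $H \to L \leftarrow K$ is $(r\,\inl, r\,\inr)$ for a unique $r \colon H \oplus K \to L$.
\end{itemize}
Until Section~\ref{sec:theorem}, axioms~\eqref{ax:simple}--\eqref{ax:mixture} will enter only through the following consequence, which does not mention $I$.
\begin{itemize}
\item[($*$)] For every $H$ there is a morphism $s \colon X \to H \oplus H$ such that $\inl^\dag s$ and $\inr^\dag s$ are equal and epic.
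\end{itemize}

For comparison, here are the axioms of~\cite{HKS}, in their original order.
\begin{enumerate}[label=(H\arabic*)]
\item The functor $\dag$ is a dagger.
\item The category is a dagger rig category: it has dagger symmetric monoidal structures $(\otimes,I)$ and $(\oplus,0)$, and $\otimes$ distributes over $\oplus$ by natural dagger isomorphisms that are coherent in the sense of~\cite{laplaza}.
\item The object $0$ is initial.
\item The morphisms $\inl$ and $\inr$ are always jointly epic.
\item Some $s \colon I \to I \oplus I$ has $\inl^\dag s \neq 0$ and $\inr^\dag s \neq 0$.
\item The object $I$ is dagger simple.
\item For all $H$ and $K$, the morphisms $x \otimes y$ with $x \colon I \to H$ and $y \colon I \to K$ are jointly epic.
\item Dagger equalisers exist.
\item Every dagger monomorphism is a kernel.
\item Monomorphisms $r,s$ with a common codomain represent the same subobject exactly when $rr^\dag = ss^\dag$.
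\item Directed colimits exist.
\end{enumerate}

An \emph{equivalence of dagger categories} is a full and faithful functor that preserves daggers and reaches every object up to dagger isomorphism. As in~\cite{HKS}, we allow global choice when turning properties into structure.

\section{The category}\label{sec:category}

\begin{definition}
Let $\FF$ be $\RR$, $\CC$, or the quaternions $\HH$. The objects of $\cat{Con}_\FF$ are the Hilbert spaces over $\FF$, with scalars acting on the right and inner products linear in the second variable. Its morphisms are the linear maps of norm at most $1$.
\end{definition}

\begin{lemma}\label{lem:model}
With adjoints, orthogonal direct sums, and $I=\FF$, the category $\cat{Con}_\FF$ satisfies \eqref{ax:dagger}--\eqref{ax:mixture} and~$(2')$.
\end{lemma}
\begin{proof}
Axioms~\eqref{ax:dagger}, \eqref{ax:sums}, \eqref{ax:simple}, and~\eqref{ax:separator} are immediate. The inclusion of the closed subspace on which two contractions agree is their dagger equaliser, and $(\frac12,\frac12)$ is an even mixture. For~$(2')$, orthogonal contractions satisfy $\|Sx+Ty\|^2 = \|Sx\|^2+\|Ty\|^2 \leq \|x\|^2+\|y\|^2$.

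The construction of colimits in~\cite[Section~3]{HKS} works over $\HH$ too. Given a directed diagram of contractions $T_{ij}$, the net $\|T_{ij}x\|$ decreases in $j$, so by polarisation $\inprod{T_{ij}x}{T_{ij}y}$ converges. These limits define a positive semidefinite form on the colimit of the underlying vector spaces. Divide out the null vectors and complete. The linear map induced by a cocone of contractions is contractive for the form, and so induces a unique contraction on this Hilbert space.
\end{proof}

The axioms do not force $\oplus$ to be the direct sum. For example, the functor sending $(H,K)$ to $H \oplus K \oplus (H \otimes K)$ also satisfies them in $\cat{Con}_\CC$. The proof will therefore have to locate the true direct sum inside the given one.

\section{The basic lemmas}\label{sec:basics}

We first justify the alternative form of axiom~\eqref{ax:sums}.

\begin{lemma}\label{lem:orthogonalsums}
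In a dagger category satisfying~$(2')$, the operation $\oplus$ extends to a functor that satisfies~\eqref{ax:sums}, with the same $\inl$ and $\inr$.
\end{lemma}
\begin{proof}
Let $s \oplus t$ be induced by the orthogonal pair $(\inl\, s, \inr\, t)$. Uniqueness makes this functorial. Both $\inl^\dag(s \oplus t)$ and $s\,\inl^\dag$ are induced by $(s,0)$, so $(s \oplus t)^\dag \inl = \inl\, s^\dag$. Similarly $(s \oplus t)^\dag \inr = \inr\, t^\dag$, whence $(s \oplus t)^\dag = s^\dag \oplus t^\dag$. On $H \oplus 0$, both $\inl\,\inl^\dag$ and $\id$ are induced by $(\inl,0)$, so $\inl \colon H \to H \oplus 0$ is a natural dagger isomorphism. The same goes for $\inr \colon H \to 0 \oplus H$.
\end{proof}

The next lemma is a variant of the nondegeneracy property observed by Vicary~\cite{vicary}.

\begin{lemma}\label{lem:cancel}
In a dagger category with dagger equalisers:
\begin{enumerate}[label=(\alph*)]
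\item if $t^\dag t x = t^\dag t y$, then $tx=ty$;
\item every nonzero morphism into a dagger simple object is epic.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $e$ be a dagger equaliser of $x^\dag t^\dag$ and $y^\dag t^\dag$. Then $t$ factors through $e$, so $t^\dag = t^\dag ee^\dag$. Hence $x^\dag t^\dag = x^\dag t^\dag ee^\dag = y^\dag t^\dag ee^\dag = y^\dag t^\dag$. For (b), if $sz=tz$ with $z \neq 0$, then the dagger equaliser of $s$ and $t$ is nonzero, and therefore invertible.
\end{proof}

Given~\eqref{ax:dagger}--\eqref{ax:equalisers}, write $e_H$ for a dagger equaliser of $\inl^\dag,\inr^\dag \colon H \oplus H \to H$, and set $d_H = \inl^\dag e_H = \inr^\dag e_H$. Condition~$(*)$ says precisely that every $d_H$ is epic.

\begin{lemma}\label{lem:star}
Axioms~\eqref{ax:dagger}--\eqref{ax:mixture} imply~$(*)$.
\end{lemma}
\begin{proof}
Let $s$ be an even mixture, and $z=\inl^\dag s$. For any $x \colon I \to H$, both components of $(x \oplus x)s$ equal $xz$, so $xz$ factors through $d_H$. The morphisms $xz$ are jointly epic by~\eqref{ax:separator} and Lemma~\ref{lem:cancel}(b). Hence $d_H$ is epic.
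\end{proof}

From here to the end of Section~\ref{sec:norm}, let $\cat{D}$ satisfy \eqref{ax:dagger}--\eqref{ax:colimits} and~$(*)$.

\begin{lemma}\label{lem:diagonal}
There are natural transformations $\Delta \colon H \to H \oplus H$ and $h \colon H \to H$ with $\inl^\dag \Delta = h = \inr^\dag \Delta$, such that $h$ is self-adjoint, monic, and epic.
\end{lemma}
\begin{proof}
Put $p_H=e_He_H^\dag$ and let $t \colon H \to K$. By~\eqref{eq:injections}, $(t \oplus t)e_H$ factors through $e_K$, so $(t \oplus t)p_H = p_K(t \oplus t)p_H$. Apply this to $t^\dag$ and take daggers to find $p_K(t \oplus t) = p_K(t \oplus t)p_H$. Thus $p$ is natural, and so is $\Delta = p\,\inl$. Both components of $\Delta_H$ equal $h_H=d_Hd_H^\dag$. As $d_H^\dag$ is monic, so is $h_H$ by Lemma~\ref{lem:cancel}(a). Being self-adjoint, $h_H$ is epic too.
\end{proof}

The last result of this section is about dagger categories in general. A \emph{dagger biproduct} is a coproduct whose injections are orthogonal dagger monomorphisms. Finite dagger biproducts induce an addition of morphisms that is preserved by the dagger, and the usual matrix calculus. In~\cite{HK,LT,DiM}, additive inverses come from a further axiom, saying that certain monomorphisms are kernels. In the presence of dagger equalisers, no such axiom is needed.

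\begin{proposition}\label{prop:negatives}
A dagger category with finite dagger biproducts and dagger equalisers is additive, and each of its dagger monomorphisms is a kernel.
\end{proposition}
\begin{proof}
Let $e$ be a dagger equaliser of the rows $(1\ 1\ 0)$ and $(0\ 0\ 1) \colon H^3 \to H$, where $1=\id_H$, and write $(p_{ij})$ for the matrix of $p=ee^\dag$. The columns $(1,0,1)$ and $(0,1,1)$ factor through $e$, so $p$ fixes them. In particular,
\[
  p_{21}+p_{23}=0, \qquad p_{31}+p_{33}=1, \qquad p_{12}+p_{13}=0.
\]
The dagger of the last equation is $p_{21}+p_{31}=0$. Also $p_{33}=p_{13}+p_{23}$, because $p$ equalises the two rows. Hence $1=p_{31}+p_{13}+p_{23}$, and each of these three terms has an additive inverse. So $\id_H$ has one, and therefore so does every morphism out of $H$. Finally, a dagger monomorphism $m$ is a kernel of $\id-mm^\dag$.
\end{proof}

\section{The completion}\label{sec:completion}

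We follow the strategy of localisation from~\cite[Section~5]{HKS}, but invert only $h$. Let $\cat{C}$ have the same objects as $\cat{D}$. Its morphisms are fractions $t/h^n$ with $t$ in $\cat{D}$ and $n \geq 0$, where $s/h^m=t/h^n$ if and only if $h^ns=h^mt$. Set
\[
  (s/h^m)(t/h^n)=st/h^{m+n}, \qquad (t/h^n)^\dag=t^\dag/h^n.
\]
Because $h$ is natural, monic, and self-adjoint, this is a dagger category, and $t \mapsto t/h^0$ identifies $\cat{D}$ with a wide dagger subcategory of it. The object $0$ is still a zero object. A \emph{projection} is a self-adjoint idempotent.

\begin{lemma}\label{lem:localisation}
Jointly epic families and dagger equalisers in $\cat{D}$ remain so in $\cat{C}$. Every parallel pair in $\cat{C}$ has a dagger equaliser that lies in $\cat{D}$. Every projection in $\cat{C}$ is $ee^\dag$ for a dagger monomorphism $e$ in $\cat{D}$, and so lies in $\cat{D}$.
\end{lemma}
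\begin{proof}
Any parallel pair can be written as $s/h^n$ and $t/h^n$, and $x/h^m$ equalises it exactly when $sx=tx$. This proves the claim about jointly epic families. It also shows that such an $x/h^m$ factors through the dagger equaliser $e$ of $s$ and $t$ in $\cat{D}$, and uniquely so because $e^\dag e=\id$. If $p$ is a projection, take for $e$ such an equaliser of $p$ and $\id$. Then $pe=e$ and $ee^\dag p=p$, so $p=p^\dag=pee^\dag=ee^\dag$.
\end{proof}

\begin{proposition}\label{prop:biproducts}
The category $\cat{C}$ is additive, and has dagger biproducts $H \boxplus K$ whose injections $i_1,i_2$ lie in $\cat{D}$. If $s$ and $t$ lie in $\cat{D}$, then so does $s \boxplus t$. Moreover, $h+h=\id$.
\end{proposition}
\begin{proof}
For parallel $s,t$ in $\cat{D}$, put $s \ast t=\Delta^\dag(s \oplus t)\Delta$. Lemma~\ref{lem:diagonal} and~\eqref{eq:injections} give
\[
  a(s \ast t)b=(asb) \ast (atb), \qquad (s \ast t)^\dag=s^\dag \ast t^\dag, \qquad t \ast 0=h^2t=0 \ast t.
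\]
So $s/h^n+t/h^n=(s \ast t)/h^{n+2}$ is a well-defined operation on the homsets of $\cat{C}$. It has unit $0$, and is preserved by the dagger and by composition on either side.

Consequently $\pi=\inl\,\inl^\dag+\inr\,\inr^\dag$ satisfies $\pi\,\inl=\inl$ and $\pi\,\inr=\inr$, and is a projection on $H \oplus K$. Write $\pi=kk^\dag$ for a dagger monomorphism $k \colon H \boxplus K \to H \oplus K$ in $\cat{D}$, and put $i_1=k^\dag\inl$ and $i_2=k^\dag\inr$. These are orthogonal dagger monomorphisms with $i_1i_1^\dag+i_2i_2^\dag=\id$. Hence $si_1^\dag+ti_2^\dag$ is the unique morphism that restricts to $s$ along $i_1$ and to $t$ along $i_2$, and $H \boxplus K$ is a dagger biproduct. The addition induced by these biproducts is $(si_1^\dag+ti_2^\dag)(i_1+i_2)=s+t$, so our operation is associative and commutative. Proposition~\ref{prop:negatives} makes $\cat{C}$ additive.

If $s$ and $t$ lie in $\cat{D}$, then $s \boxplus t=k^\dag(s \oplus t)k$, as one checks on the injections. Finally, $\inl+\inr \colon H \to H \oplus H$ equalises $\inl^\dag$ and $\inr^\dag$, so $e_He_H^\dag(\inl+\inr)=\inl+\inr$. Composing with $\inl^\dag$ gives $h+h=\id$.
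\end{proof}

Thus every morphism of $\cat{C}$ is $2^nt$ for some $t$ in $\cat{D}$. From now on matrices refer to $\boxplus$, and $H^n$ is the $n$-fold biproduct, with injections $i_1,\dots,i_n$ in $\cat{D}$. The following facts are due to Di Meglio~\cite{DiM}; we include the short proof.

\begin{lemma}\label{lem:split}
If $t$ is split monic in $\cat{C}$, then $t^\dag t$ is invertible, and $t(t^\dag t)^{-1}t^\dag$ is a projection. For any $t$, the morphism $\id+t^\dag t$ is invertible. The category $\cat{C}$ is $\QQ$-linear.
\end{lemma}
\begin{proof}
If $rt=\id$, then $t$ is an equaliser of $tr$ and $\id$. So $t=eu$ for a dagger monomorphism $e$ and an isomorphism $u$. Then $t^\dag t=u^\dag u$ and $t(t^\dag t)^{-1}t^\dag=ee^\dag$. For the other claims, apply this to the columns $(\id,t)$ and $(\id,\dots,\id)$.
\end{proof}

The next three lemmas produce more and more morphisms of $\cat{D}$ out of projections. They take over the role that (H10) plays in~\cite{HKS}.

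\begin{lemma}\label{lem:rationals}
If $t$ lies in $\cat{D}$, then so does $qt$ for every rational $q \in [0,1]$.
\end{lemma}
\begin{proof}
It suffices to treat $t=\id$ and $q=m/n$ for integers $0<m \leq n$. Let $v$ be the column with first entry $m\,\id$, followed by $m(n-m)$ entries $\id$. Then $v^\dag v=mn\,\id$, so $p=vv^\dag/(mn)$ is a projection. Hence $q\,\id=i_1^\dag pi_1$ lies in $\cat{D}$.
\end{proof}

The diagram in the following proof appears in~\cite[Section~6]{HKS}, where its colimit is computed using Hilbert spaces. Here the dagger suffices.

\begin{lemma}\label{lem:closed}
Let $t \colon H \to K$ in $\cat{C}$. If $qt$ lies in $\cat{D}$ for every rational $q \in (0,1)$, then so does $t$.
\end{lemma}
\begin{proof}
Call morphisms satisfying the hypothesis \emph{adherent}. They are closed under daggers, and under composition because $q\,st=(q/r^2)(rs)(rt)$ for rational $r \in (0,1)$ with $q \leq r^2$. Put $q_n=n/(n+1)$ for $n \geq 1$, and consider the diagram
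\[
  H \xrightarrow{q_1/q_2} H \xrightarrow{q_2/q_3} H \longrightarrow \cdots
\]
in $\cat{D}$. Its cocones in $\cat{D}$ are exactly the families $(q_ns)$ with $s$ adherent. Let $(q_n\eta)$ be a colimit. Then $\eta$ is epic in $\cat{C}$ by Lemma~\ref{lem:localisation}, and every adherent morphism out of $H$ equals $a\eta$ for some $a$ in $\cat{D}$. In particular $\eta^\dag\eta=a\eta$, so $\eta^\dag=a$ lies in $\cat{D}$. Therefore $\eta$ lies in $\cat{D}$, and hence so does $t$.
\end{proof}

The idea of the next proof is that of the quantum Zeno effect, and goes back to von Neumann~\cite[Chapter~V]{vN}: a slowly turning sequence of projections drags a state along with almost no loss.

\begin{lemma}\label{lem:zeno}
Every dagger monomorphism $u \colon H \to K$ of $\cat{C}$ lies in $\cat{D}$. More generally, if $s^\dag s+t^\dag t=\id$, then $s$ and $t$ lie in $\cat{D}$.
\end{lemma}
\begin{proof}
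The angles $\theta$ with rational cosine and sine are dense in $[0,\pi/2]$. For these, put $v_\theta=(\cos\theta)\,i_1+(\sin\theta)\,i_2u \colon H \to H \boxplus K$. Then $v_\phi^\dag v_\theta=\cos(\phi-\theta)\,\id$. So $p_\theta=v_\theta v_\theta^\dag$ is a projection, and lies in $\cat{D}$. For such angles $0=\theta_0<\dots<\theta_n=\pi/2$, it follows that $\cat{D}$ contains
\[
  i_2^\dag\, p_{\theta_n} \cdots p_{\theta_0}\, i_1 = cu, \qquad \text{where } c=\prod_{j=1}^n \cos(\theta_j-\theta_{j-1}) \in \QQ.
\]
If all steps are at most $\delta$, then $c \geq 1-\frac12\sum_j(\theta_j-\theta_{j-1})^2 \geq 1-\pi\delta/4$. So $u$ lies in $\cat{D}$ by Lemmas~\ref{lem:rationals} and~\ref{lem:closed}. For the second claim, take $u$ to be the column $(s,t)$.
\end{proof}

\section{The norm}\label{sec:norm}

We have seen that $\cat{D}$ is not too small inside $\cat{C}$. This section shows that it is not too large either. For $t$ in $\cat{C}$, define the real number
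\[
  \|t\|=\inf\{q \in \QQ \mid q>0 \text{ and } t/q \text{ lies in } \cat{D}\}.
\]
This set of rationals contains a power of $2$, and is upward closed by Lemma~\ref{lem:rationals}.

\begin{lemma}\label{lem:seminorm}
This defines a seminorm on each rational vector space $\cat{C}(H,K)$, with closed unit ball $\cat{D}(H,K)$. Whenever the expressions make sense,
\begin{equation}\label{eq:norm}
  \|t^\dag\|=\|t\|, \quad \|st\| \leq \|s\|\|t\|, \quad \|t^\dag t\|=\|t\|^2, \quad \|s\|^2 \leq \|s^\dag s+t^\dag t\|.
\end{equation}
\end{lemma}
\begin{proof}
The claim about the unit ball is Lemma~\ref{lem:closed}. The first two formulas hold because $\cat{D}$ is a dagger subcategory. Homogeneity holds because $-\id$ lies in $\cat{D}$, by Lemma~\ref{lem:zeno}. By the same lemma, $\cat{D}$ contains the column $v_H$ with $n^2$ entries $\frac1n\id_H$. So along with $t_1,\dots,t_{n^2} \colon H \to K$ it contains their average $v_K^\dag(t_1 \boxplus \dots \boxplus t_{n^2})v_H$. Thus $\cat{D}(H,K)$ is closed under rational convex combinations, which gives the triangle inequality.

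Put $a=t^\dag t$. As $(\id-a)^2+4a=(\id+a)^2$, the column with entries $(\id-a)(\id+a)^{-1}$ and $2t(\id+a)^{-1}$ is dagger monic. So its second entry lies in $\cat{D}$, and $2\|t\| \leq \|\id+a\| \leq 1+\|a\|$. Replacing $t$ by $qt$ gives $2q\|t\| \leq 1+q^2\|a\|$ for all rational $q>0$, and hence for all real $q>0$. If $\|t\| \neq 0$, take $q=1/\|t\|$ to get $\|t\|^2 \leq \|a\|$. This proves the third formula. The fourth follows by applying the third to the column $(s,t)$.
\end{proof}

We must now exclude infinitesimal morphisms. Heunen and Karvonen~\cite{HKarv} showed that infinite dagger products are incompatible with dagger equalisers. The following proof needs a similar fact for coproducts that are not assumed to respect the dagger. It combines the Gram--Schmidt process, as used for finite biproducts in~\cite{DiM}, with the Eilenberg swindle.

\begin{proposition}\label{prop:definite}
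If $\|t\|=0$, then $t=0$.
\end{proposition}
\begin{proof}
Let $H$ be the domain of $t$, and let $c_n \colon H \to Z$ be a colimit in $\cat{D}$ of
\[
  H \xrightarrow{1/2} H \xrightarrow{1/2} H \longrightarrow \cdots.
\]
The morphisms $2^nt$ form a cocone in $\cat{D}$, so $t$ factors through $Z$. It therefore suffices to prove $\id_Z=0$.

The morphisms $c_{n+1}=2c_n$ form another cocone in $\cat{D}$. Its mediating morphism is $2\,\id_Z$, since the $c_n$ are jointly epic in $\cat{C}$. Hence $2^n\id_Z$ lies in $\cat{D}$ for all $n$, and $\|\id_Z\|=0$. By the triangle inequality $\|\id_{Z^n}\|=0$ too. So every morphism of $\cat{C}$ with domain $Z^n$ lies in $\cat{D}$.

Let $J_n \colon Z^n \to S$ be a colimit in $\cat{D}$ of the injections $Z \to Z^2 \to \cdots$, and put $j_n=J_ni_n$. By the previous paragraph, any sequence of morphisms $Z \to X$ in $\cat{C}$ determines a cocone in $\cat{D}$. As the $j_n$ are also jointly epic in $\cat{C}$, they exhibit $S$ as a countable coproduct in $\cat{C}$. In particular, each $J_n$ is split monic. Using Lemma~\ref{lem:split}, put
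\[
  p_0=0, \qquad p_n=J_n(J_n^\dag J_n)^{-1}J_n^\dag, \qquad f_n=j_n-p_{n-1}j_n.
\]
Then $f_n=j_n-\sum_{m<n}j_ma_{mn}$ for some $a_{mn} \colon Z \to Z$. By recursion on $n$, prescribing all the composites $gf_n$ amounts to prescribing all the composites $gj_n$. So the $f_n$ exhibit $S$ as a coproduct as well, and are split monic. They are pairwise orthogonal, because $p_{n-1}f_n=0$ while $p_{n-1}f_m=f_m$ for $m<n$. Taking daggers, the morphisms $r_n=(f_n^\dag f_n)^{-1}f_n^\dag$ exhibit $S$ as a product, with $r_nf_n=\id_Z$ and $r_mf_n=0$ for $m \neq n$.

These universal properties define $v \colon Z \to S$, $w \colon S \to Z$, and $\sigma \colon S \to S$ by
\[
  r_nv=\id_Z, \qquad wf_n=\id_Z, \qquad \sigma f_n=f_{n+1}.
\]
Composing with each $f_n$ shows that $w\sigma=w$, $r_1\sigma=0$, and $r_{n+1}\sigma=r_n$. Composing with each $r_n$ then shows that $v=f_1+\sigma v$. Thus $wv=\id_Z+wv$, and $\id_Z=0$.
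\end{proof}

\begin{lemma}\label{lem:splitdagger}
Every split monomorphism of $\cat{D}$ is a dagger monomorphism.
\end{lemma}
\begin{proof}
Suppose $rt=\id$ in $\cat{D}$. Put $m=\frac12(t+r^\dag)$ and $g=\frac12(t-r^\dag)$. Then $\|m\| \leq 1$ and $m^\dag m=\id+g^\dag g$. By the binomial theorem, $(m^\dag m)^n=x^\dag x+y^\dag y$, where $x$ is the column of $n$ copies of $g$, and the column $y$ accounts for the terms $(g^\dag g)^k$ with $k \neq 1$. By~\eqref{eq:norm},
\[
  n\|g\|^2=\|x\|^2 \leq \|(m^\dag m)^n\| \leq 1
\]
for all $n$. So $g=0$ by Proposition~\ref{prop:definite}, that is, $r=t^\dag$.
\end{proof}

This lets us form infinite orthogonal sums by an argument from~\cite[Section~5]{HKS}. For a finite set $R$, write $i_a \colon H \to H^R$ for the injections of the $R$-fold biproduct.

\begin{lemma}\label{lem:sums}
For every object $H$ and set $A$, there is a jointly epic family of pairwise orthogonal dagger monomorphisms $j_a \colon H \to H^A$ in $\cat{C}$, indexed by $A$, with the following property. If morphisms $t_a \colon H \to K$ and a real number $N$ satisfy $\|\sum_{a \in R}t_ai_a^\dag\| \leq N$ for all finite $R \subseteq A$, then there is a unique $[t_a] \colon H^A \to K$ that restricts to $t_a$ along each $j_a$, and its norm is at most $N$.
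\end{lemma}
\begin{proof}
The inclusions $i_{RS} \colon H^R \to H^S$ for finite $R \subseteq S \subseteq A$ lie in $\cat{D}$ by Lemma~\ref{lem:zeno}. Let $J_R \colon H^R \to H^A$ be their colimit in $\cat{D}$. For fixed $R$, the morphisms $i_{RS}^\dag$ form a cocone on the cofinal part $S \supseteq R$ of the diagram, which induces a retraction of $J_R$ in $\cat{D}$. So $J_R$ is dagger monic by Lemma~\ref{lem:splitdagger}, and the morphisms $j_a=J_{\{a\}}i_a$ are orthogonal dagger monomorphisms. They are jointly epic by Lemma~\ref{lem:localisation}. For each rational $q>N$, the morphisms $q^{-1}\sum_{a \in R}t_ai_a^\dag$ form a cocone in $\cat{D}$. Multiplying its mediating morphism by $q$ gives $[t_a]$, with norm at most $q$.
\end{proof}

\begin{lemma}\label{lem:complete}
Every homset of $\cat{C}$ is complete.
\end{lemma}
\begin{proof}
It suffices to show that $\sum_{n \geq 1}t_n$ converges when $t_n \colon H \to K$ and $\|t_n\| \leq 4^{-n}$. Lemma~\ref{lem:sums}, with $A=\{1,2,\dots\}$, provides $a=[2^nt_n]$ and $b=[2^{-n}\id_H]$, both of norm at most $1$. Put $a_N=\sum_{n \leq N}2^nt_nj_n^\dag$. Then $(a-a_N)j_n$ is $0$ for $n \leq N$ and $2^nt_n$ for $n>N$, so the same lemma gives $\|a-a_N\| \leq 2^{-N}$. Hence $\sum_{n \leq N}t_n=a_Nb^\dag$ converges to $ab^\dag$.
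\end{proof}

Multiplication by rationals now extends by continuity to the reals. We can also take square roots. If $x$ is self-adjoint with $\|x\| \leq 1$, the binomial series
\begin{equation}\label{eq:root}
  \sqrt{\id-x}=\id-\sum_{k \geq 1}\gamma_kx^k, \qquad \text{where } \gamma_k>0 \text{ and } \sum_{k \geq 1}\gamma_k=1,
\end{equation}
converges absolutely, to a self-adjoint morphism with square $\id-x$. In summary, $\cat{D}$ is the unit ball of a real C*-category, in the following sense.

\begin{theorem}\label{thm:general}
If $\cat{D}$ satisfies \eqref{ax:dagger}--\eqref{ax:colimits} and~$(*)$, then it is a wide dagger subcategory of an $\RR$-linear dagger category $\cat{C}$ with finite dagger biproducts and dagger equalisers, whose homsets are real Banach spaces satisfying~\eqref{eq:norm}. For $t$ in $\cat{C}$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $t$ lies in $\cat{D}$;
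\item $\|t\| \leq 1$;
\item $t^\dag t+s^\dag s=\id$ for some $s$ in $\cat{C}$.
\end{enumerate}
\end{theorem}
\begin{proof}
All that remains is to prove that (b) implies (c). Take $s=\sqrt{\id-t^\dag t}$.
\end{proof}

This theorem has a converse. A \emph{pre-Hilbert $*$-category} is an additive dagger category with finite dagger biproducts and dagger kernels. Such a category is $\QQ$-linear, and its \emph{contractions}, the morphisms satisfying (c), form a wide dagger subcategory~\cite{DiM}. By a theorem of~\cite{DHhilb}, it is a \emph{Hilbert $*$-category} exactly when that subcategory has directed colimits.

\begin{corollary}\label{cor:general}
A dagger category is the category of contractions of a Hilbert $*$-category if and only if it satisfies \eqref{ax:sums}--\eqref{ax:colimits} and~$(*)$ for some functor $\oplus$.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:general}. For the other, the biproduct functor restricts to contractions, giving~\eqref{ax:sums}. A dagger kernel $e$ of $s-t$ is also an equaliser among contractions, since the mediating morphism for $x$ is $e^\dag x$. The column $(\frac12\id,\frac12\id)$ witnesses~$(*)$.
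\end{proof}

\section{The theorem}\label{sec:theorem}

Now let $\cat{D}$ satisfy all of \eqref{ax:dagger}--\eqref{ax:mixture}. By Lemma~\ref{lem:star}, Theorem~\ref{thm:general} applies. We begin with the real Banach algebra $\FF=\cat{C}(I,I)$, in which we identify $\RR$ with the multiples of $1=\id_I$. Since $I$ is nonzero, \eqref{eq:norm} gives $\|1\|=1$.

\begin{lemma}\label{lem:scalars}
The algebra $\FF$ is isomorphic to $\RR$, $\CC$, or $\HH$, with the dagger as conjugation. Every $x \colon I \to H$ in $\cat{C}$ satisfies $x^\dag x=\|x\|^2$.
\end{lemma}
\begin{proof}
A nonzero element of $\FF$ has a nonzero multiple in $\cat{D}$, so it is epic in $\cat{C}$ by Lemmas~\ref{lem:cancel}(b) and~\ref{lem:localisation}. Thus $\FF$ has no zero divisors.

Let $P \subseteq \FF$ be the closure of the set of squares of self-adjoint elements. It is closed under multiplication by positive reals, and $P \cap -P=\{0\}$ by the last inequality in~\eqref{eq:norm}. We claim that every self-adjoint $b$ lies in $P \cup -P$. We may assume $\|b\| \leq 1$. Then $b^2+s^\dag s=1$ for some $s$, which lies in $\cat{D}$ by Lemma~\ref{lem:zeno}, so $\|1-b^2\| \leq 1$. Use~\eqref{eq:root} to form $c=\sqrt{1-(1-b^2)}$. This commutes with $b$, so $(c-b)(c+b)=0$, and $b=\pm c$. Moreover $\|1-c\| \leq 1$, so $c \in P$ by~\eqref{eq:root} again. This proves the claim.

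For self-adjoint $a$, the closed sets $\{\lambda \in \RR \mid a-\lambda \in P\}$ and $\{\lambda \in \RR \mid \lambda-a \in P\}$ therefore cover $\RR$. By~\eqref{eq:root}, the first contains every $\lambda<-\|a\|$, and the second every $\lambda>\|a\|$. As $\RR$ is connected, they share a point $\lambda$, and then $a=\lambda$. So every self-adjoint element is real.

In particular $x^\dag x$ is real. It is nonnegative, because $1+\lambda^2x^\dag x$ is invertible for all real $\lambda$ by Lemma~\ref{lem:split}. So it equals $\|x\|^2$. For $z \in \FF$ we get $z^\dag z=\|z\|^2=zz^\dag$, making $\FF$ a division algebra. Each $z$ satisfies the real quadratic equation $z^2-(z+z^\dag)z+z^\dag z=0$. By Frobenius' theorem~\cite[\S13]{lam}, an algebraic division algebra over $\RR$ is isomorphic to $\RR$, $\CC$, or $\HH$. For nonreal $z$ this quadratic is the minimal polynomial, so $z+z^\dag=z+\bar z$.
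\end{proof}

It follows that $V(H)=\cat{C}(I,H)$ is a Hilbert space over $\FF$, with scalars acting by composition and $\inprod{x}{y}=x^\dag y$. For $t \colon H \to K$ in $\cat{D}$, the map $V(t) \colon x \mapsto tx$ is a linear contraction by~\eqref{eq:norm}, and its adjoint is $V(t^\dag)$.

\begin{proposition}\label{prop:equivalence}
The functor $V \colon \cat{D} \to \cat{Con}_\FF$ is an equivalence of dagger categories.
\end{proposition}
\begin{proof}
It is faithful by~\eqref{ax:separator}. For any set $A$, the vectors $j_a \in V(I^A)$ of Lemma~\ref{lem:sums} are orthonormal. As they are jointly epic, only $0$ is orthogonal to all of them, so they form an orthonormal basis. Hence every Hilbert space is unitarily isomorphic to some $V(I^A)$.

Let $T \colon V(I^A) \to V(K)$ be a linear contraction. For finite $R \subseteq A$, put $t_R=\sum_{a \in R}T(j_a)i_a^\dag$. The matrix of $\id-t_R^\dag t_R$ has entries $\inprod{j_a}{j_b}-\inprod{Tj_a}{Tj_b}$. It is positive semidefinite, and so equals $s^\dag s$ for a square matrix $s$ over $\FF$, that is, for a morphism $s \colon I^R \to I^R$ of $\cat{C}$. Theorem~\ref{thm:general} gives $\|t_R\| \leq 1$. By Lemma~\ref{lem:sums} there is $t \colon I^A \to K$ in $\cat{D}$ with $tj_a=T(j_a)$ for all $a$, and so $V(t)=T$.

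Given any object $H$, apply this to a unitary $V(I^A) \to V(H)$. This yields $u \colon I^A \to H$ in $\cat{D}$ with $V(u)$ unitary. If $T \colon V(H) \to V(K)$ is a linear contraction, then $TV(u)=V(t)$ for some $t$ in $\cat{D}$, and so $T=V(tu^\dag)$. Thus $V$ is full.
\end{proof}

We can now state the characterisation.

\begin{theorem}\label{thm:main}
The following are equivalent for a dagger category $\cat{D}$:
\begin{enumerate}[label=(\alph*)]
\item it satisfies \eqref{ax:sums}--\eqref{ax:mixture} for some functor $\oplus$ and object $I$;
\item it satisfies~$(2')$ and \eqref{ax:equalisers}--\eqref{ax:mixture} for some object $I$;
\item it is equivalent as a dagger category to $\cat{Con}_\RR$, $\cat{Con}_\CC$, or $\cat{Con}_\HH$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:equivalence} shows that (a) implies (c). Condition (b) is invariant under equivalence of dagger categories, so (c) implies (b) by Lemma~\ref{lem:model}. Lemma~\ref{lem:orthogonalsums} shows that (b) implies (a).
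\end{proof}

\section{The tensor product}\label{sec:tensor}

We now recover the full conclusion of the main theorem of~\cite{HKS} from eight of its eleven axioms. Unitors for $\otimes$ are suppressed.

\begin{theorem}\label{thm:rig}
A category $\cat{D}$ satisfying \textup{(H1)--(H3)}, \textup{(H5)--(H8)}, and \textup{(H11)} is equivalent to $\cat{Con}_\RR$ or $\cat{Con}_\CC$ as a dagger rig category: the equivalence preserves daggers, is strong symmetric monoidal for $\otimes$ and for $\oplus$, and preserves the distributors. In particular, $\cat{D}$ satisfies \textup{(H4)}, \textup{(H9)}, and \textup{(H10)}.
\end{theorem}
\begin{proof}
Axioms~\eqref{ax:dagger}--\eqref{ax:simple} hold by assumption, and (H7) with $K=I$ gives~\eqref{ax:separator}. Take $s$ as in (H5), with components $a=\inl^\dag s$ and $b=\inr^\dag s$. Endomorphisms of a monoidal unit commute, so both components of $(b \oplus a)s$ equal $ba$. This is nonzero by Lemma~\ref{lem:cancel}(b), giving~\eqref{ax:mixture}. Hence $V \colon \cat{D} \to \cat{Con}_\FF$ is an equivalence of dagger categories. As $\FF$ is commutative, it is $\RR$ or $\CC$.

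Next we prove (H4). First observe that if morphisms $u_\alpha$ into $L$ are jointly epic, then so are the morphisms $u_\alpha \otimes \id_X$. Indeed, suppose $f$ and $g$ agree on all of these. For each $y \colon I \to X$, the morphisms $f(\id_L \otimes y)$ and $g(\id_L \otimes y)$ agree on every $u_\alpha$, and so are equal. Hence $f=g$ by (H7). By symmetry, the morphisms $\id_X \otimes u_\alpha$ are jointly epic too.

Apply this to the injections $i_1,i_2$ of $L=I \boxplus I$, with $X=I \oplus I$. Under the natural isomorphism $L \otimes (I \oplus I) \simeq L \oplus L$, we find that
\[
  i_1 \oplus i_1,\ i_2 \oplus i_2 \colon I \oplus I \to L \oplus L
\]
are jointly epic. Their composites with the split epimorphism $i_1^\dag \oplus i_2^\dag$ are $1 \oplus 0$ and $0 \oplus 1$, which are therefore jointly epic on $I \oplus I$. Now tensor with any object $N$. The endomorphism $\id_N \otimes 0$ of $N \otimes I$ is zero by~\eqref{ax:separator}, so distributivity shows that $\id_N \oplus 0$ and $0 \oplus \id_N$ are jointly epic on $N \oplus N$. Finally, take $N=H \oplus K$, and compose with the split epimorphism $\inl^\dag \oplus \inr^\dag \colon N \oplus N \to H \oplus K$. The two composites factor through $\inl$ and $\inr$, respectively. This proves (H4).

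The projection $\pi$ in the proof of Proposition~\ref{prop:biproducts} is consequently the identity. So $(x,y) \mapsto \inl\,x+\inr\,y$ is a natural unitary $V(H) \oplus V(K) \to V(H \oplus K)$. The associator, unitors, and symmetry of $\oplus$ commute with the injections, by naturality and coherence. Hence these unitaries make $V$ strong symmetric monoidal for $\oplus$.

For $x \colon I \to H$ and $y \colon I \to K$ in $\cat{D}$, we have $x \otimes y=(\id_H \otimes y)x=(x \otimes \id_K)y$. So in each variable, $x \otimes y$ is the restriction of a linear map to the unit ball, and it extends by scaling to a bilinear map $V(H) \times V(K) \to V(H \otimes K)$. Because $(x \otimes y)^\dag(x' \otimes y')=(x^\dag x')(y^\dag y')$, this induces an isometry $V(H) \otimes V(K) \to V(H \otimes K)$ on the Hilbert space tensor product. By (H7), no nonzero vector is orthogonal to its range, so it is unitary. Also $V(I)=\FF$. Naturality, and compatibility with the associator, unitors, and symmetry, can be checked on elementary tensors of vectors in $\cat{D}$, where they follow from naturality and coherence in $\cat{D}$.

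Lastly, consider the distributor $\delta \colon H \otimes (K \oplus L) \to (H \otimes K) \oplus (H \otimes L)$. When $L=0$, the coherence conditions of~\cite{laplaza} give $\delta(\id \otimes \inl)=\inl$, and naturality extends this to all $L$. Likewise $\delta(\id \otimes \inr)=\inr$. So $V(\delta)$ corresponds to the usual distributor of Hilbert spaces. The other distributor is treated in the same way.

Axioms (H9) and (H10) hold in $\cat{Con}_\RR$ and $\cat{Con}_\CC$ by~\cite[Section~3]{HKS}, and transfer along $V$.
\end{proof}

\section{The counterexamples}\label{sec:counter}

It remains to show that no further axiom can be deleted, and that~\eqref{ax:mixture} cannot be relaxed to (H5) when there is no tensor product. The less familiar examples come from one construction. Write $\eps$ for the empty word and $\tilde w$ for the reverse of a word $w$.

\begin{definition}
Let $\Lambda$ be a nonempty set of words that is closed under reversal and under taking contiguous subwords. The objects of $\cat{W}_\Lambda$ are sets. A morphism $R \colon X \to Y$ is a set of \emph{edges} $(y,w,x) \in Y \times \Lambda \times X$, with source $x$, label $w$, and target $y$, such that an edge labelled $\eps$ shares neither its source nor its target with another edge. Composition and dagger are
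\begin{align*}
  SR &= \{(z,vw,x) \mid (z,v,y) \in S \text{ and } (y,w,x) \in R \text{ for some } y, \text{ and } vw \in \Lambda\}, \\
  R^\dag &= \{(x,\tilde w,y) \mid (y,w,x) \in R\}.
\end{align*}
When $\Lambda$ consists of all words in two letters $a,b$, let $\cat{Code}$ be the wide subcategory of those morphisms in which
\begin{itemize}
\item of two distinct edges with the same source, neither label is a suffix of the other;
\item of two distinct edges with the same target, neither label is a prefix of the other.
\end{itemize}
Here a word counts as a prefix and a suffix of itself.
\end{definition}

The condition on $\eps$ is preserved by composition, because an edge labelled $\eps$ arises only from two such edges. The two conditions defining $\cat{Code}$ are swapped by the dagger. To see that the first is preserved by composition, suppose two composite edges with the same source have labels $vw$ and $v'w'$, one a suffix of the other. Then the same holds for $w$ and $w'$, so the first edges coincide. It then holds for $v$ and $v'$, so the second edges coincide too. We identify partial injections with the morphisms whose labels are all $\eps$.

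\begin{lemma}\label{lem:words}
With disjoint union as $\oplus$ and a singleton as $I$, the categories $\cat{W}_\Lambda$ and $\cat{Code}$ are dagger symmetric monoidal, and satisfy \eqref{ax:sums}, \eqref{ax:colimits}--\eqref{ax:separator}, \textup{(H4)}, and \textup{(H9)}. Their split monomorphisms are the injections.
\end{lemma}
\begin{proof}
The claims about $\oplus$ and~\eqref{ax:separator} are clear. If $SR=\id$, then every element of the domain of $R$ is the source of an edge labelled $\eps$, so $R$ is an injection. This gives~\eqref{ax:simple}. It also gives (H9), since an injection is a kernel of the partial identity on the complement of its image.

For~\eqref{ax:colimits}, let $R_{ij} \colon X_i \to X_j$ be a directed diagram. Call $y \in X_j$ \emph{persistent} if for each $k \geq j$ there is an edge $(y_k,\eps,y) \in R_{jk}$. Each $y_k$ is then persistent, and $y \mapsto y_k$ is injective. Let $X$ be the colimit of the sets of persistent elements along these injections, and write $[y] \in X$ for the class of $y$. Given a cocone $G_j \colon X_j \to Y$, define
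\begin{align*}
  C_i &= \{([y],u,x) \mid j \geq i,\ (y,u,x) \in R_{ij},\ y \text{ persistent}\}, \\
  G &= \{(z,v,[y]) \mid (z,v,y) \in G_j \text{ for some } j,\ y \text{ persistent}\}.
\end{align*}
In both sets, an edge represented at stage $j$ using $y$ is represented at each later stage $k$ using $y_k$. So any two edges are represented in a single $R_{ij}$, or in a single $G_j$, where distinct persistent elements have distinct classes. The conditions on morphisms involve only two edges at a time, so $C_i$ and $G$ are morphisms of the category in question. Passing to a common stage also shows that $C_jR_{ij}=C_i$ and $GC_i \subseteq G_i$.

Conversely, let $(z,w,x) \in G_i$. Among all factorisations $w=vu$ with $j \geq i$, $(z,v,y) \in G_j$, and $(y,u,x) \in R_{ij}$, choose one in which $v$ is shortest. For $k \geq j$, the equation $G_j=G_kR_{jk}$ gives $v=v'u'$ with $(z,v',y') \in G_k$ and $(y',u',y) \in R_{jk}$. Then $w=v'(u'u)$ is another such factorisation, so $u'=\eps$. Thus $y$ is persistent, and $(z,w,x) \in GC_i$. Finally, $G$ is the only mediating morphism, because the only edge of $C_j$ out of a persistent $y$ is $([y],\eps,y)$.
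\end{proof}

\begin{theorem}\label{thm:independent}
For each of \textup{(H5)}, \textup{(H6)}, \textup{(H7)}, \textup{(H8)}, and \textup{(H11)}, there is a dagger rig category that violates it and satisfies the other ten axioms of~\cite{HKS}. Among \eqref{ax:dagger}--\eqref{ax:mixture}, these five categories violate only \eqref{ax:mixture}, \eqref{ax:simple}, \eqref{ax:separator}, \eqref{ax:equalisers}, and \eqref{ax:colimits}, respectively.
\end{theorem}
\begin{proof}
For (H5), take sets and partial injections, as observed in~\cite[Section~2]{HKS}.

For (H6), take $\cat{Con}_\CC \times \cat{Con}_\CC$ with componentwise structure. The unit $(\CC,\CC)$ has the dagger subobject $(\CC,0)$, and the other axioms hold componentwise.

For (H7), give the same category the tensor product of $\mathbb{Z}/2$-graded spaces. The unit is now $(\CC,0)$. It is dagger simple and has an even mixture, but has no nonzero morphism to $(0,\CC)$. The remaining axioms are unaffected.

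For (H11), take the finite-dimensional spaces in $\cat{Con}_\CC$, which satisfy the other axioms~\cite[Section~2]{DHfin}. Every leg of a colimit of the inclusions $\CC \to \CC^2 \to \cdots$ would be split monic, which is impossible in finite dimension.

For (H8), take $\cat{W}_\Lambda$ with $\Lambda=\{\eps,a\}$. Its morphisms are certain matrices with entries in the subsets of $\Lambda$. These subsets form a commutative semiring, in which multiplication distributes over arbitrary unions. The condition on $\eps$ is preserved by Kronecker products, so cartesian product and disjoint union make $\cat{W}_\Lambda$ a dagger rig category. Axiom (H7) holds because a matrix is determined by its columns. Two edges labelled $a$ form an even mixture. If $x$ is not the source of an edge labelled $\eps$ in $R$, then $R$ annihilates the morphism out of $I$ whose only edge has label $a$ and target $x$. So the monomorphisms are just the injections, and (H10) follows. Lemma~\ref{lem:words} covers the other axioms. However, the endomorphism of $I$ labelled $a$ is nonzero with $a^\dag a=0$, so (H8) fails by Lemma~\ref{lem:cancel}(a).
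\end{proof}

Together with Theorem~\ref{thm:rig}, this determines all sufficient subsets of the axioms of~\cite{HKS}. Given (H1)--(H3), a subset of (H4)--(H11) characterises the dagger rig categories $\cat{Con}_\RR$ and $\cat{Con}_\CC$ if and only if it contains (H5), (H6), (H7), (H8), and (H11).

The final example shows that merely erasing the tensor product from the list in~\cite{HKS} does not give a characterisation, even if the three redundant axioms are kept.

\begin{proposition}\label{prop:code}
The dagger symmetric monoidal category $(\cat{Code},\oplus,0)$, with a singleton as $I$, satisfies \eqref{ax:dagger}--\eqref{ax:separator}, \textup{(H4)}, \textup{(H5)}, \textup{(H9)}, and \textup{(H10)}. It is not equivalent to any $\cat{Con}_\FF$, even as a category.
\end{proposition}
\begin{proof}
The two edges from $I$ to the two elements of $I \oplus I$, labelled $a$ and $b$, witness (H5). By Lemma~\ref{lem:words}, the only other axioms to check are~\eqref{ax:equalisers} and (H10).

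Given $R,S \colon X \to Y$, let $E$ be the set of those $x \in X$ out of which $R$ and $S$ have the same edges. Its inclusion is dagger monic and equalises $R$ and $S$. Suppose $RT=ST$, and let $(x,u,t) \in T$ and $(y,v,x) \in R$. Then $vu=v'u'$ for some $(y,v',x') \in S$ and $(x',u',t) \in T$. One of $u,u'$ is a suffix of the other, so $x'=x$ and $u'=u$. Hence $(y,v,x) \in S$. By symmetry $x \in E$. Thus $T$ factors through $E$, which proves~\eqref{ax:equalisers}.

Isomorphisms are bijections, which gives one direction of (H10). For the other, let $R \colon X \to Y$ be monic, so that every $x \in X$ is the source of an edge. We recover $R$ from $RR^\dag$, up to a bijection of $X$. An edge of $R$ is determined by its target and label, so it suffices to prove two claims.
\begin{itemize}
\item There is an edge with target $y$ and label $w$ if and only if $(y,w\tilde w,y) \in RR^\dag$.
\item Edges $(y,v,x)$ and $(y',w,x')$ of $R$ have $x=x'$ if and only if $(y,v\tilde w,y') \in RR^\dag$.
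\end{itemize}
In both, necessity is clear. For the first, suppose $w\tilde w=u\tilde v$, where $u$ and $v$ label edges with target $y$. Reversing gives $w\tilde w=v\tilde u$, so $u$ and $v$ are prefixes of the same word. Hence $u=v$, and comparing lengths gives $u=w$. For the second, suppose $v\tilde w=u\tilde r$ with $(y,u,x'')$ and $(y',r,x'')$ in $R$. One of $u,v$ is a prefix of the other, so $u=v$ and $x''=x$. Then $r=w$, and so $x''=x'$. This proves (H10).

Finally, the nonzero object $I$ has no automorphism other than the identity, whereas every nonzero Hilbert space has the automorphism $-\id$.
\end{proof}

\end{document}
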